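\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\Qin}{Q^{\mathrm{in}}}
\newcommand{\hw}{\widehat{w}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
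\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability analysis for the Dirac sea of graphene]{Stability analysis for the Dirac sea in the Hartree model of graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the massless Dirac sea in the plane, which describes undoped graphene, is nonlinearly asymptotically stable under the Hartree dynamics. There is no ultraviolet cutoff. The interaction is bounded and repulsive, has arbitrary strength, and may decay like any power faster than Coulomb's law. Small perturbations with summable angular harmonics are global and scatter linearly, in the topology that counts electrons and holes. The mechanism is vacuum polarization, and the conclusion fails when the sea is removed. The response kernel of the sea is a Bessel function, which is not integrable in time. As a result, the inverse of the dispersion relation vanishes on the light cone, and this replaces the null structure that the equation lacks. For an exact Coulomb tail we obtain stability on exponentially long time intervals only.
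\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, motivations and main statements}

This article concerns the large-time behavior of a polarizable vacuum. In undoped graphene, low-energy electrons obey the massless Dirac equation in the plane, and all states of negative energy are occupied. This \emph{Dirac sea} is not inert: a charge creates electron--hole pairs, whose field acts back on the charge.

Mean-field equations for the Dirac sea \cite{CI,HLSe} have a global Cauchy theory in the presence of an ultraviolet cutoff \cite{HLSp1,BM}. The next question is whether a disturbed vacuum relaxes. For nonrelativistic Fermi gases this question has been studied extensively since \cite{LS}. To our knowledge, it has not been answered for any Dirac sea.

The planar massless case looks unfavorable. All charges move at the same speed, so they stay on a thin ring and feel each other's potential, of size $1/t$, forever. This is a long-range effect even when the interaction has short range. We show that the sea screens it out.

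\subsection{Hartree model for the Dirac sea}
On $L^2(\R^2;\C^2)$, with $\sigma_j$ the Pauli matrices, let
\[
H_0=-i(\sigma_1\partial_1+\sigma_2\partial_2),\qquad P_\pm=\one(\pm H_0>0),\qquad P=P_-.
\]
The symbols of the projections are $P_\pm(p)=\frac12(1\pm\sigma\cdot p/|p|)$. The state is a density matrix $\gamma=P+Q$, and it evolves according to
\begin{equation}\label{eq:main}
i\partial_t\gamma=[H_0+V,\gamma],\qquad V=w*\rho_Q,\qquad Q(0)=\Qin,
\end{equation}
where $\rho_Q(x)=\operatorname{tr}_{\C^2}Q(x,x)$ is the charge density relative to the sea. We assume that $\hw$ is radial and continuous on $\R^2\setminus\{0\}$, and that
\begin{equation}\label{eq:w}
0<\hw(k)\le C_w\min\big(|k|^{-\alpha},|k|^{-\beta}\big)\qquad\text{for some }0\le\alpha<1,\quad\beta>2.
\end{equation}
The constant $C_w$ is arbitrary. Examples are all positive multiples of $(1+|x|^2)^{-s/2}$ with $s>1$, and of
\[
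(|x|^2+\ell_1^2)^{-1/2}-(|x|^2+\ell_2^2)^{-1/2},\qquad 0<\ell_1<\ell_2.
\]
The latter is the Coulomb potential smoothed at the lattice scale and screened by a metallic gate.

\subsection*{Notation}
Implicit constants depend only on $w$, unless indicated by a subscript. We write $\kappa=|k|$ and
\[
\widehat V(t,k)=\int\e^{-ik\cdot x}V(t,x)\dd x,\qquad \cF V(\omega,k)=\int\e^{i\omega t}\widehat V(t,k)\dd t.
\]
Convolution in time is denoted by $\star$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_1,\|\cdot\|_2$ are the norms of the trace class $\gS^1$ and of the Hilbert--Schmidt class $\gS^2$. We split operators as $A=A^d+A^o$, with $A^d=P_+AP_++P_-AP_-$.

\subsection{Main statements}
Perturbations and potentials are measured in the spaces $\cQ$ and $E$ with norms
\[
\|Q\|_{\cQ}=\|Q^d\|_1+\|Q^o\|_2,\qquad \|V\|_E^2=\iint\frac{|\widehat V(t,k)|^2}{\hw(k)}\dd k\dd t.
\]
The space $\cQ$ is the usual one for the Dirac sea \cite{HLSe}. Since $\hw\in L^1$, we have $E\subset L^2_tL^\infty_x$.

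The angular momentum $\sJ=-i(x_1\partial_2-x_2\partial_1)+\sigma_3/2$ commutes with $H_0$. An operator $A$ has \emph{mode} $n\in\Z$ if $\e^{-i\vartheta\sJ}A\e^{i\vartheta\sJ}=\e^{-in\vartheta}A$ for all $\vartheta$. For a function, this means that it is a radial function times $\e^{in\arg x}$. If $Z$ is a rotation-invariant Banach space of operators or functions, $Z^\#$ is the space of sums $u=\sum_nu_n$, with $u_n$ of mode $n$, such that
\[
\|u\|_{Z^\#}=\sum_{n\in\Z}\|u_n\|_Z<\infty.
\]

The density is defined by removing a cutoff. With $\chi_\Lambda=\one(|H_0|\le\Lambda)$, let $\rho_\Lambda$ be given by $\int\phi\rho_\Lambda\dd x=\Tr(\chi_\Lambda\phi\chi_\Lambda Q)$.

\begin{Def}\label{def:sol}
A solution of \eqref{eq:main} on $[0,T)$ consists of $Q\in C([0,T);\cQ)$ and a real potential $V$, with $\one_{[0,T']}V\in E^\#$ for all $T'<T$, such that:
\begin{itemize}
\item $P+Q(t)=U_V(t,0)(P+\Qin)U_V(t,0)^*$, where $U_V$ is the propagator of $H_0+V(t)$;
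\item $\widehat{\rho_\Lambda}\to\widehat\rho:=\widehat V/\hw$ as $\Lambda\to\infty$, as distributions on $(0,T)\times(\R^2\setminus\{0\})$.
\end{itemize}
\end{Def}

\begin{Thm}[Asymptotic stability]\label{thm:main}
Assume \eqref{eq:w}. There are $\varepsilon_0,C>0$ such that, for every self-adjoint $\Qin$ with $\varepsilon:=\|\Qin\|_{\cQ^\#}\le\varepsilon_0$, equation \eqref{eq:main} has a unique solution on $[0,\infty)$. It has the following properties.
\begin{itemize}
\item \underline{Stability}: $\|Q(t)\|_{\cQ^\#}\le C\varepsilon$ for all $t\ge0$.
\item \underline{Damping}:
\begin{equation}\label{eq:damping}
\int_0^\infty\Big(\int\hw(k)|\widehat\rho(t,k)|^2\dd k+\|V(t)\|_{L^\infty}^2\Big)\dd t\le C\varepsilon^2.
\end{equation}
\item \underline{Scattering}: there is $Q^\infty\in\cQ^\#$ such that
\begin{equation}\label{eq:scatt}
\lim_{t\to\infty}\big\|Q(t)-\e^{-itH_0}Q^\infty\e^{itH_0}\big\|_{\cQ^\#}=0.
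\end{equation}
In particular, $\gamma(t)\to P$ in the strong operator topology.
\end{itemize}
\end{Thm}

Our second result shows that these properties are due to the sea. Without it, damping and scattering are incompatible, however small the datum is.

\begin{Prop}[Failure without the sea]\label{prop:nosea}
Assume \eqref{eq:w} and $\inf_{0<|k|\le1}\hw>0$. Let $\psi\in C([0,\infty);L^2)$ be a nonzero solution of
\[
i\partial_t\psi=H_0\psi+(w*\rho)\psi,\qquad\rho=|\psi|^2.
\]
If $\e^{itH_0}|\psi(t)\rangle\langle\psi(t)|\e^{-itH_0}$ converges in $\gS^2$, then $\int\hw|\widehat\rho(t)|^2\dd k\ge c/t$ for some $c>0$ and all large $t$.
\end{Prop}

\begin{Rem}
Let us discuss the scope of Theorem \ref{thm:main}.
\begin{enumerate}
\item No Sobolev regularity or finite energy is required. If $0\le P+\Qin\le1$, then $\mathsf n=\|(\Qin)^d\|_1$ is the expected number of electrons and holes, and $\|\Qin\|_{\cQ}\le\mathsf n+\sqrt{\mathsf n}$. Thus every rotation-invariant state with small $\mathsf n$ is covered. No symmetry is needed, however: $\Qin\in\cQ^\#$ as soon as $\vartheta\mapsto\e^{-i\vartheta\sJ}\Qin\e^{i\vartheta\sJ}$ is of class $C^2$ in $\cQ$.
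\item The sign of $\hw$ is the sharp linear condition. If $\hw(k)<0$, the dispersion relation \eqref{eq:D} vanishes at $\lambda^2=\kappa^2((\kappa\hw/16)^2-1)$. This gives an undamped or a growing mode.
\item Graphene has four identical copies of $H_0$, for spin and valley. This multiplies the kernel \eqref{eq:K} by four and affects only the constants.
\item We do not include the exchange term, and we do not know whether angular summability can be dropped. For the Coulomb endpoint $\alpha=1$ we do not prove asymptotic stability. Theorem \ref{thm:coulomb} gives stability up to times $\exp(c\varepsilon^{-1/2})$.
\end{enumerate}
\end{Rem}

\subsection{Related works}
The Bogoliubov--Dirac--Fock model of Chaix and Iracane \cite{CI} was put on a rigorous basis by Hainzl, Lewin and S\'er\'e \cite{HLSe}. Hainzl, Lewin and Sparber constructed its global dynamics in three dimensions \cite{HLSp1} and studied the ground state of its graphene version \cite{HLSp2}. Borrelli and Morellini \cite{BM} proved global well-posedness for graphene. These works treat Coulomb forces and exchange, with a cutoff. They do not give damping or scattering. For a single spinor without a sea, modified scattering in the plane with Coulomb interaction was recently proved by Lee and Yang \cite{LY}.

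For the Schr\"odinger dispersion, Lewin and Sabin \cite{LS} proved scattering near smooth homogeneous states in the plane, and we follow their reduction to a fixed point for the mean field. Later results include \cite{CHP,CdS}, the three-dimensional Fermi sea \cite{Ha}, optimal data in dimensions $d\ge3$ \cite{BHS}, and the exchange term \cite{NY}. The planar theory of \cite{LS} uses a bounded linear response and an $L^2_{t,x}$ Strichartz estimate for free densities. Both fail for \eqref{eq:main}.

Our starting point comes from a different subject. For active Brownian particles, Coti Zelati, Ertzbischoff and G\'erard-Varet \cite{CEG} face a Volterra equation whose kernel decays only like $t^{-1/2}$. They do not estimate this kernel. They compute the dispersion relation, exclude its zeros by a sign argument, and work with its inverse. That inverse vanishes like a square root at the ends of the continuous spectrum, and it yields an integrable Green function. They deduce that the linearized density decays as fast as the free one. Here the same structure makes the field decay \emph{faster} than the free one, by enough to close a nonlinear argument.

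The polarization function of graphene is classical \cite{GGV}. It is also known in physics that dynamical screening suppresses collinear collisions \cite{TBCFP}.

\section{Strategy of proof}

\subsection{Reduction}
For a possibly complex potential $V$, set
\[
\widetilde V(t)=\e^{itH_0}V(t)\e^{-itH_0},\qquad A[V]=\int\widetilde V(t)\dd t.
\]
For a bounded interval $I=[s,t]$, the operator $W_I=\e^{itH_0}U_V(t,s)\e^{-isH_0}$ and its inverse are given by
\begin{equation}\label{eq:dyson}
\begin{aligned}
W_I&=\sum_{N\ge0}(-i)^N\int_{t>t_1>\dots>t_N>s}\widetilde V(t_1)\cdots\widetilde V(t_N),\\
W_I^{-1}&=\sum_{N\ge0}i^N\int_{s<t_1<\dots<t_N<t}\widetilde V(t_1)\cdots\widetilde V(t_N).
\end{aligned}
\end{equation}
The deformation of the sea during $I$ is $R_I=W_IPW_I^{-1}-P$. A superscript $(N)$ denotes the part of degree $N$ in $V$, so that $R_I^{(1)}=-i[A[\one_IV],P]$. The profile $\sQ(t)=\e^{itH_0}Q(t)\e^{-itH_0}$ is
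\begin{equation}\label{eq:profile}
\sQ(t)=R^{(1)}_{[0,t]}+W_{[0,t]}\Qin W_{[0,t]}^{-1}+\big(R_{[0,t]}-R^{(1)}_{[0,t]}\big).
\end{equation}

Let $\cT$ be the set of functions $\phi$ with $\widehat\phi\in C_c^\infty(\R\times(\R^2\setminus\{0\}))$. The density of a profile, tested against $\phi\in\cT$ on $I$, is
\begin{equation}\label{eq:I}
\cI_I(\phi,\sQ)=\lim_{\Lambda\to\infty}\int_I\Tr\big(\chi_\Lambda\widetilde\phi(t)\chi_\Lambda\sQ(t)\big)\dd t.
\end{equation}
We will show that the three terms of \eqref{eq:profile} have densities, denoted by $-K\star V$, $\cS(V)$ and $\cN(V)$. All densities and potentials are extended by zero to $t<0$. Then \eqref{eq:main} becomes the Volterra equation
\begin{equation}\label{eq:volterra}
\widehat V+\hw\,K\star\widehat V=\hw\,\widehat S,\qquad S=\cS(V)+\cN(V).
\end{equation}

The operators $W_I$ will be estimated in the Banach algebra $\cA$ with norm
\[
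\|A\|_{\cA}=\|A\|+\|[A,P]\|_2.
\]
Since $(AQ)^d=A^dQ^d+A^oQ^o$ and $(AQ)^o=A^dQ^o+A^oQ^d$, we have
\begin{equation}\label{eq:module}
\|AQ\|_{\cQ}+\|QA\|_{\cQ}\lesssim\|A\|_{\cA}\|Q\|_{\cQ},\qquad\Tr_P(AQ)=\Tr_P(QA),
\end{equation}
where $\Tr_PQ=\Tr Q^d$ is the generalized trace of \cite{HLSe}. Modes add under products, and $\Tr_P$ vanishes on nonzero modes.

\subsection{Main steps of the proof}
In \textbf{Section \ref{sec:lin}} we find that $K=\frac{\kappa^2}{16}J_0(\kappa t)$. The dispersion relation $D$ has no zeros, and it is infinite on the cone $|\omega|=\kappa$. We build $|D|$ into the norm of a space $X$ of potentials. The solution operator of \eqref{eq:volterra} then maps the dual space $X'$ into $X$.

In \textbf{Section \ref{sec:prod}} we show that, for a potential with a single mode,
\[
\|A[V]\|\lesssim\iint\frac{|\cF V(\omega,k)|}{|\omega^2-\kappa^2|^{1/2}}\dd\omega\dd k.
\]
The norm of $E$ fails to control this integral by a logarithm, which is the long-range effect described above. The norm of $X$ controls it with room to spare. We use this room to handle time ordering, which acts on the Fourier side by Hilbert transforms.

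In \textbf{Section \ref{sec:nonlin}} we remove the cutoff and bound $\cS$ and $\cN$ in $X'^\#$. For $\cN$ we bisect time repeatedly, in the manner of \cite{Yo,Ly,CK}. The sum over scales converges because the linear response has been subtracted.

\textbf{Section \ref{sec:final}} contains the fixed point argument. \textbf{Section \ref{sec:variants}} treats the equation without a sea and the Coulomb tail.

\section{Spectral study of the linear response}\label{sec:lin}

In Fourier variables, the block $P_\epsilon A[V]P_{\epsilon'}$, with $\epsilon,\epsilon'\in\{\pm\}$, has the kernel
\begin{equation}\label{eq:kernel}
(2\pi)^{-2}\,\cF V\big(\epsilon|p|-\epsilon'|q|,\,p-q\big)\,P_\epsilon(p)P_{\epsilon'}(q).
\end{equation}

\begin{Lem}\label{lem:K}
Let $V\in E$ vanish for $t<0$. The density of $R^{(1)}_{[0,t]}$ exists, and its spatial Fourier transform is $-K\star\widehat V$, where
\begin{equation}\label{eq:K}
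K(t,k)=\frac{\kappa^2}{16}J_0(\kappa t)\one_{t\ge0}.
\end{equation}
\end{Lem}

\begin{proof}
We have $[\widetilde V,P]=P_+\widetilde VP_--P_-\widetilde VP_+$. With $p=q+k$ and $\omega=|p|+|q|$, the integral in \eqref{eq:I} over $t\ge0$ is therefore
\[
-\frac2{(2\pi)^4}\iint_{|p|,|q|\le\Lambda}\operatorname{tr}\big(P_+(p)P_-(q)\big)\iint_{t>s>0}\widehat\phi(t,-k)\widehat V(s,k)\sin((t-s)\omega)\dd t\dd s\dd q\dd k.
\]
An integration by parts in $t$ gives a factor $O_\phi((1+\omega)^{-1})$. By \eqref{eq:int2} and dominated convergence, we may let $\Lambda\to\infty$ and replace $\operatorname{tr}(P_+P_-)\dd q$ by $\frac\pi4\kappa^2(\omega^2-\kappa^2)^{-1/2}\dd\omega$ on $\omega>\kappa$. It remains to use the Mehler--Sonine formula
\[
\lim_{M\to\infty}\int_\kappa^M\frac{\sin(\tau\omega)}{\sqrt{\omega^2-\kappa^2}}\dd\omega=\frac\pi2J_0(\kappa\tau),\qquad\tau>0,
\]
in which the truncated integrals are uniformly bounded.
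\end{proof}

Taking the Laplace transform of $K$, we obtain the dispersion relation
\begin{equation}\label{eq:D}
D(\lambda,k)=1+\frac{\hw(k)\kappa^2}{16\sqrt{\lambda^2+\kappa^2}},\qquad\Re\lambda>0,
\end{equation}
with the principal square root. We extend it by continuity to $\lambda=-i\omega$, $|\omega|\ne\kappa$. The second term has nonnegative real part. Hence, whatever the size of $\hw$,
\begin{equation}\label{eq:lower}
|D(-i\omega,k)|\ge\frac{\Omega(\omega,k)}{\sqrt2},\qquad\Omega(\omega,k):=1+\frac{\hw(k)\kappa^2}{16|\omega^2-\kappa^2|^{1/2}}.
\end{equation}
As $\kappa\hw\lesssim1$, considering separately $|\omega|\le2\kappa$ and $|\omega|\ge2\kappa$ gives the two-sided bound
\begin{equation}\label{eq:Omega}
\Omega(\omega,k)\approx1+\hw(k)\kappa^{3/2}\big(|\omega-\kappa|^{-1/2}+|\omega+\kappa|^{-1/2}\big).
\end{equation}

\begin{Def}
The Hilbert spaces $X\subset Y\subset E$ and $X'$ are defined by
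\[
\|V\|_X^2=\iint\frac{\Omega}{\hw}|\cF V|^2,\qquad\|V\|_Y^2=\iint\frac{\Omega^{1/2}}{\hw}|\cF V|^2,\qquad\|S\|_{X'}^2=\iint\frac{\hw}{\Omega}|\cF S|^2,
\]
where the measure is $\mathrm d\omega\dd k/2\pi$.
\end{Def}

The weight $\Omega$ is locally integrable, and bounded for $|\omega|\ge2\kappa$. Thus $\cT$ is dense in $X$, and $X'$ is the dual of $X$ for the pairing $\iint\phi S\dd x\dd t$. Moreover, if $S\in X'$, then $\cF S(\cdot,k)\in L^1+L^2$ for almost every $k$, so that $\widehat S(\cdot,k)\in L^2_{\rm loc}$.

\begin{Prop}\label{prop:inv}
Let $S\in X'$ vanish for $t<0$. For almost every $k$, the equation $\widehat V+\hw K\star\widehat V=\hw\widehat S$ has a unique solution in $L^2_{\rm loc}$ vanishing for $t<0$. The map $\cG:S\mapsto V$ is causal, preserves real functions, and satisfies
\[
\|\cG S\|_X\le\sqrt2\,\|S\|_{X'},\qquad\|\cG S\|_{X^\#}\le\sqrt2\,\|S\|_{X'^\#}.
\]
\end{Prop}

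\begin{proof}
Fix $k\ne0$. Uniqueness follows from Gr\"onwall's lemma, since $K(\cdot,k)$ is bounded. With $c=\hw\kappa^2/16$, the function
\[
\frac1D-1=-\frac c{c+\sqrt{\lambda^2+\kappa^2}}
\]
is holomorphic, bounded and $O(1/|\lambda|)$ on $\Re\lambda>0$. It is therefore the Laplace transform of a real function $G\in L^2(\R_+)$. Its boundary value is locally absolutely continuous, with derivative in $L^{3/2}(\R)$. The Hausdorff--Young inequality gives $tG\in L^3$, and so $G\in L^1$.

Comparing Laplace transforms, we see that $G+\hw K+\hw K\star G=0$. The solution is thus $\widehat V=\hw(\widehat S+G\star\widehat S)$. Since $G\in L^1$, we have $\cF V=\hw\,\cF S/D(-i\omega,k)$, and \eqref{eq:lower} gives the first bound. The second follows because this multiplier is radial.
\end{proof}

We also need to localize in time. If $g$ is supported in a bounded interval $I$, then $|\cF g|^2\le|I|\|g\|_{L^2}^2$. Splitting the integral at $|\omega-\omega_0|=1/|I|$, we get
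\begin{equation}\label{eq:short}
\int|\omega-\omega_0|^{-1/2}|\cF g(\omega)|^2\dd\omega\lesssim|I|^{1/2}\|g\|_{L^2}^2.
\end{equation}
Together with \eqref{eq:Omega} and $\hw\kappa^{3/2}\lesssim1$, this gives
\begin{equation}\label{eq:local}
\|\one_IV\|_X^2\lesssim(1+|I|^{1/2})\|\one_IV\|_E^2.
\end{equation}
The following global statement is proved in Appendix \ref{app:loc}.

\begin{Lem}\label{lem:loc}
For each $V\in X$ there is a non-atomic measure $\mu_V$ on $\R_+$ such that $\mu_V(\R_+)\lesssim\|V\|_X^2$ and $\|\one_IV\|_X^2\le\mu_V(I)$ for all bounded intervals $I\subset\R_+$.
\end{Lem}

\section{Estimates for time-ordered products}\label{sec:prod}

If $V$ has mode $n$, then $\cF V(\omega,k)=v(\omega,\kappa)\e^{in\arg k}$. We identify $V$ with $v$, and equip $\R\times(0,\infty)$ with the measure
\[
\mathrm d\nu=\frac{\kappa\dd\omega\dd\kappa}{|\omega^2-\kappa^2|^{1/2}}.
\]
For $v\in L^1(\nu)$ we define $A[V]$ by the kernels \eqref{eq:kernel}. Angular regularity is a familiar way to recover endpoint estimates for wave and Dirac equations \cite{MNNO}. What matters here is that the constants do not depend on $n$.

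\begin{Lem}\label{lem:one}
Uniformly in $n$, potentials of mode $n$ satisfy
\begin{equation}\label{eq:one}
\|A[V]\|\lesssim\|v\|_{L^1(\nu)},\qquad\|v\|_{L^1(\nu)}\lesssim\|V\|_Y.
\end{equation}
Moreover, with no condition on the modes,
\begin{equation}\label{eq:HS}
\big\|[A[V],P]\big\|_2^2=\frac1{64\pi^3}\iint_{|\omega|>\kappa}\frac{\kappa^2|\cF V|^2}{\sqrt{\omega^2-\kappa^2}}\dd\omega\dd k\lesssim\|V\|_X^2.
\end{equation}
\end{Lem}

\begin{proof}
Let $b(p,q)$ be the matrix norm of \eqref{eq:kernel}. Since $|\cF V|=|v|$ depends only on $(\omega,\kappa)$, inequality \eqref{eq:int1} gives
\[
\int b(p,q)|p|^{-1/2}\dd p\lesssim\|v\|_{L^1(\nu)}|q|^{-1/2}.
\]
The same holds with $p$ and $q$ exchanged, because $\nu$ is even in $\omega$. Schur's test yields the first bound in \eqref{eq:one}. The second follows from the Cauchy--Schwarz inequality and
\begin{equation}\label{eq:CS}
\iint\frac{\hw\,\kappa\dd\omega\dd\kappa}{\Omega^{1/2}|\omega^2-\kappa^2|}\le4\iint\frac{\hw^{1/2}\dd\omega\dd\kappa}{|\omega^2-\kappa^2|^{3/4}}\lesssim\int_0^\infty\Big(\frac{\hw}\kappa\Big)^{1/2}\dd\kappa<\infty.
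\end{equation}
Finally, \eqref{eq:HS} is obtained by applying \eqref{eq:int2} to the two off-diagonal blocks.
\end{proof}

Estimate \eqref{eq:CS} is the only place where $\alpha<1$ is used. Without the factor $\Omega^{1/2}$, the integral in $\omega$ would diverge for every $\kappa$.

\begin{Prop}\label{prop:prod}
There is $C_1>0$ with the following property. Let $V_1,\dots,V_N\in X$ be supported in a bounded time interval, each with a single mode. Let $s_1,\dots,s_{N-1}\in\{\pm1\}$ and
\[
\Sigma=\{(t_1,\dots,t_N):\ s_i(t_i-t_{i+1})>0\text{ for }1\le i<N\}.
\]
Then
\[
\Big\|\int_\Sigma\widetilde V_1(t_1)\cdots\widetilde V_N(t_N)\dd t_1\cdots\dd t_N\Big\|_{\cA}\le C_1^N\prod_{i=1}^N\|V_i\|_X.
\]
\end{Prop}

\begin{proof}
The modes of the $N$ factors are fixed throughout. Let $Z_j$ be the Hilbert tensor product with $X$ in position $j$ and $Y$ in all other positions. It is a weighted $L^2$ space in the variables $(\omega_i,\kappa_i)_{i\le N}$.

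\medskip
\noindent\textbf{Step 1.}
For a finite sum $F$ of tensor products, define $M(F)$ by linearity from
\[
M(F_1\otimes\dots\otimes F_N)=A[F_1]\cdots A[F_N].
\]
We claim that
\begin{equation}\label{eq:tensor}
\|M(F)\|_{\cA}\le C^N\sum_{j=1}^N\|F\|_{Z_j}.
\end{equation}
We have $[M(F),P]=\sum_jM_j(F)$, where in $M_j$ the commutator falls on the $j$-th factor. By Lemma \ref{lem:one},
\[
\|M_j(F_1\otimes\dots\otimes F_N)\|_2\le C^N\|F_j\|_X\prod_{i\ne j}\|F_i\|_{L^1(\nu)}.
\]
It follows that $\|M_j(F)\|_2\le C^N\|F\|_{L^1(\nu^{\otimes(N-1)};X)}$. Indeed, when the factors in the positions $i\ne j$ are simple functions, this is the triangle inequality over disjoint product sets, and the general case follows by approximation. The Cauchy--Schwarz inequality and \eqref{eq:CS}, used in these $N-1$ variables, bound the last norm by $C^N\|F\|_{Z_j}$. The same argument bounds $\|M(F)\|$ by $C^N\|F\|_{Z_1}$. This proves \eqref{eq:tensor}.

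\medskip
\noindent\textbf{Step 2.}
We show that multiplication by $\one_{t_i>t_{i+1}}$ is bounded on $Z_j$, uniformly in $N,i,j$. On the Fourier side, it is a fixed linear combination of the identity and of the Hilbert transform along the lines $y\mapsto(\omega_i+y,\omega_{i+1}-y)$. On such a line, the weight of $Z_j$ is a constant times
\[
u(y)=\Omega(\omega_i+y,k_i)^{\theta}\,\Omega(\omega_{i+1}-y,k_{i+1})^{\theta'},\qquad\theta,\theta'\in\{\tfrac12,1\},\quad\theta+\theta'\le\tfrac32.
\]
By the Hunt--Muckenhoupt--Wheeden theorem \cite{HMW}, the norm of the Hilbert transform on $L^2(u)$ is bounded in terms of $[u]_{A_2}=\sup_I\langle u\rangle_I\langle u^{-1}\rangle_I$, where $\langle\cdot\rangle_I$ is the average over an interval.

The functions $1$ and $|\omega-\omega_0|^{-3/4}$ satisfy $\langle f\rangle_I\le C\inf_If$. So do their positive combinations, with the same $C$. By \eqref{eq:Omega}, $[\Omega(\cdot,k)^{3/2}]_{A_2}$ is therefore bounded uniformly in $k$. Since $\frac23(\theta+\theta')\le1$, H\"older's inequality gives $[u]_{A_2}\lesssim1$.

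Now $\one_\Sigma$ is a product of $N-1$ such indicators or their complements. For $F=V_1\otimes\dots\otimes V_N$ we conclude that
\begin{equation}\label{eq:order}
\|\one_\Sigma F\|_{Z_j}\le C^N\prod_i\|V_i\|_X.
\end{equation}

\medskip
\noindent\textbf{Step 3.}
Choose finite unions of boxes $\Sigma_m$ with $\one_{\Sigma_m}\to\one_\Sigma$ almost everywhere. Then $\one_{\Sigma_m}F\to\one_\Sigma F$ in $E^{\otimes N}$, and hence in each $Z_j$ by \eqref{eq:local}. Since $V_i\in L^1_tL^\infty_x$, the operators $M(\one_{\Sigma_m}F)$ converge in norm to the integral over $\Sigma$. By \eqref{eq:tensor} they form a Cauchy sequence in $\cA$, and \eqref{eq:order} bounds the limit.
\end{proof}

\section{Nonlinear response of the sea}\label{sec:nonlin}

In this section $V\in X^\#$ is complex-valued, vanishes for $t<0$, and has norm $0<r\le r_0$, with $r_0$ small. All intervals are bounded and contained in $\R_+$. Let $\mu_n=\mu_{V_n}$ be given by Lemma \ref{lem:loc}. Omitting the modes with $V_n=0$, we set
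\[
\mu=r\sum_n\frac{\mu_n}{\|V_n\|_X},\qquad a(I)=\big(\mu_n(I)^{1/2}\big)_{n\in\Z}.
\]
The measure $\mu$ is non-atomic. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mu}
\|a(I)\|_{\ell^1}^2\le\mu(I),\qquad\mu(\R_+)\lesssim r^2.
\end{equation}

\subsection{Bounds on the propagator}
For $\phi\in\cT$ and $I=[s,t]$, let
\[
B_I=\int_IW_{[s,\tau]}^{-1}\widetilde\phi(\tau)W_{[s,\tau]}\dd\tau.
\]
We write $a^{*N}$ for the convolution powers of a sequence $a$ on $\Z$.

\begin{Lem}\label{lem:prop}
There is $C_2>0$ such that, for $N\ge1$ and $l\in\Z$,
\begin{equation}\label{eq:WR}
\big\|\big((W_I^{\pm1})^{(N)}\big)_l\big\|_{\cA}+\big\|(R_I^{(N)})_l\big\|_{\cQ}\le C_2^N\,a(I)^{*N}_l.
\end{equation}
If $\phi$ has mode $-n$, then for $N\ge0$,
\begin{equation}\label{eq:B}
\big\|(B_I^{(N)})_{l-n}\big\|_{\cA}\le C_2^{N+1}\|\one_I\phi\|_X\,a(I)^{*N}_l.
\end{equation}
\end{Lem}

\begin{proof}
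Expand each factor of \eqref{eq:dyson} in modes and apply Proposition \ref{prop:prod}. This gives the bound on $W_I^{\pm1}$. It also gives \eqref{eq:B}, because $B_I^{(N)}$ is a sum of $N+1$ integrals in which the times increase up to the factor $\widetilde\phi$ and decrease after it.

The identity $R_I=[W_I,P]W_I^{-1}$ now gives the bound on $R_I^{(N)}$ in $\gS^2$. Since $P+R_I$ is idempotent, we have $R_I^2=P_+R_IP_+-P_-R_IP_-$. Its part of degree $N$ reads
\[
P_\pm R_I^{(N)}P_\pm=\pm\sum_{m=1}^{N-1}P_\pm R_I^{(m)}R_I^{(N-m)}P_\pm,
\]
and this bounds the diagonal blocks in $\gS^1$.
\end{proof}

Summing over $N$ and $l$, and using \eqref{eq:mu}, we get for small $r_0$
\begin{equation}\label{eq:incr}
\|W_I^{\pm1}-1\|_{\cA^\#}+\|R_I\|_{\cQ^\#}+\|R_I^{(1)}\|_{\cQ^\#}\lesssim\mu(I)^{1/2}.
\end{equation}
For $s\le s'\le t$, we also have the composition rules
\begin{equation}\label{eq:chen}
R_{[s,t]}=R_{[s',t]}+W_{[s',t]}R_{[s,s']}W_{[s',t]}^{-1},\qquad R^{(1)}_{[s,t]}=R^{(1)}_{[s',t]}+R^{(1)}_{[s,s']}.
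\end{equation}

\subsection{Removing the cutoff}
At a fixed time, $[\phi,P]$ need not be Hilbert--Schmidt. The limit \eqref{eq:I} exists because of the integration in time, as a Young integral \cite{Yo}.

\begin{Lem}\label{lem:young}
Let $I=[s,t]$, and let $\sQ:I\to\cQ$ satisfy $\|\sQ(\tau')-\sQ(\tau)\|_{\cQ}\le M\mu([\tau,\tau'])^{1/2}$ for $\tau<\tau'$. Then $\cI_I(\phi,\sQ)$ exists for all $\phi\in\cT$, and
\begin{equation}\label{eq:young}
|\cI_I(\phi,\sQ)|\lesssim_\phi|I|^{3/4}\big(\|\sQ(s)\|_{\cQ}+M\mu(I)^{1/2}\big).
\end{equation}
The same bound holds for each finite $\Lambda$. If $\phi$ has a single mode and $Q\in\cQ$, then
\begin{equation}\label{eq:heis}
\cI_I\big(\phi,W_{[s,\cdot]}QW_{[s,\cdot]}^{-1}\big)=\Tr_P(B_IQ),\qquad\cI_I(\phi,Q)=\Tr_P(B_I^{(0)}Q).
\end{equation}
\end{Lem}

\begin{proof}
For any interval $J$ we have $\|A[\one_J\phi]\|\lesssim_\phi\min(|J|,1)$. With \eqref{eq:HS} and \eqref{eq:short}, this gives $\|A[\one_J\phi]\|_{\cA}\lesssim_\phi|J|^{3/4}$. Divide $I$ into $2^j$ equal intervals $J$ with left endpoints $s_J$, and set
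\[
\Xi_{j,\Lambda}=\sum_J\Tr_P\big(A[\one_J\phi]\,\chi_\Lambda\sQ(s_J)\chi_\Lambda\big).
\]
For fixed $\Lambda$, these sums converge to the integral in \eqref{eq:I}, since $\chi_\Lambda\widetilde\phi\chi_\Lambda$ and $\sQ$ are continuous in $\gS^2$. By \eqref{eq:module} and the Cauchy--Schwarz inequality,
\[
|\Xi_{j+1,\Lambda}-\Xi_{j,\Lambda}|\lesssim_\phi M\sum_J|J|^{3/4}\mu(J)^{1/2}\le2^{-j/4}M|I|^{3/4}\mu(I)^{1/2},
\]
uniformly in $\Lambda$. For fixed $j$ the sums converge as $\Lambda\to\infty$, because $\chi_\Lambda Q\chi_\Lambda\to Q$ in $\cQ$. This proves the existence of the limit and \eqref{eq:young}.

The paths in \eqref{eq:heis} satisfy the hypothesis with $M\lesssim\|Q\|_{\cQ}$, by \eqref{eq:incr}. Both sides of each identity are therefore continuous in $Q\in\cQ$. They agree on the dense subspace $\gS^1$, by cyclicity of the trace.
\end{proof}

By \eqref{eq:incr} and \eqref{eq:chen}, the lemma applies to each term of \eqref{eq:profile}. Thus $\cS(V)$ and $\cN(V)$ are well defined.

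\subsection{Estimates on the sources}

\begin{Prop}\label{prop:source}
If $\|V\|_{X^\#}\le r_0$, then
\begin{equation}\label{eq:source}
\|\cS(V)\|_{X'^\#}\lesssim\|\Qin\|_{\cQ^\#},\qquad\|\cN(V)\|_{X'^\#}\lesssim\|V\|_{X^\#}^2.
\end{equation}
On the ball of $X^\#$ of radius $r\le r_0/2$, the map $\cS+\cN$ is Lipschitz into $X'^\#$, with constant $\lesssim\|\Qin\|_{\cQ^\#}+r$.
\end{Prop}

\begin{proof}
By duality, it suffices to bound $\sum_n|\langle\cS(V),\phi^n\rangle|$ and $\sum_n|\langle\cN(V),\phi^n\rangle|$. Here $n$ runs over a finite set, and $\phi^n\in\cT$ has mode $-n$ and satisfies $\|\phi^n\|_X\le1$. Fix $T$ such that all $\phi^n$ vanish for $t\ge T$. We write $B_I^n$ for the operator $B_I$ associated with $\phi^n$.

\medskip
\noindent\textbf{Step 1.}
By \eqref{eq:heis}, $\langle\cS(V),\phi^n\rangle=\Tr_P(B^n_{[0,T]}\Qin)$. With $q_l=\|\Qin_l\|_{\cQ}$, estimate \eqref{eq:B} and Lemma \ref{lem:loc} give
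\[
|\langle\cS(V),\phi^n\rangle|\lesssim\sum_{N\ge0}C_2^{N+1}\big(a([0,T])^{*N}*q\big)_n.
\]
Summing over $n$ and using \eqref{eq:mu}, we obtain the first bound.

\medskip
\noindent\textbf{Step 2.}
For $I=[s,t]$, let
\[
\Theta_n(I)=\cI_I\big(\phi^n,R_{[s,\cdot]}-R^{(1)}_{[s,\cdot]}\big),
\]
so that $\langle\cN(V),\phi^n\rangle=\Theta_n([0,T])$. Let $\cD_j$ be the partition of $[0,T]$ into $2^j$ intervals of equal mass for the measure $\mu+r^2\dd t/T$. Each $I\in\cD_j$ satisfies
\begin{equation}\label{eq:dyadic}
\mu(I)\lesssim2^{-j}r^2,\qquad|I|\lesssim2^{-j}T,
\end{equation}
and splits into an earlier interval $I^-$ and a later interval $I^+$ of $\cD_{j+1}$. By \eqref{eq:chen} and \eqref{eq:heis},
\[
\delta_n(I):=\Theta_n(I)-\Theta_n(I^-)-\Theta_n(I^+)=\Tr_P\big(B^n_{I^+}R_{I^-}\big)-\Tr_P\big(B^{n,(0)}_{I^+}R^{(1)}_{I^-}\big).
\]
The path defining $\Theta_n(I)$ starts from zero. Hence \eqref{eq:young} and \eqref{eq:dyadic} give $\sum_{I\in\cD_j}|\Theta_n(I)|\lesssim_{\phi^n,T}2^{-j/4}$, which tends to zero. Therefore
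\begin{equation}\label{eq:telescope}
\langle\cN(V),\phi^n\rangle=\sum_{j\ge0}\sum_{I\in\cD_j}\delta_n(I).
\end{equation}

\medskip
\noindent\textbf{Step 3.}
Only terms of degree at least two in $V$ remain in $\delta_n(I)$. Since $a(I^\pm)\le a(I)$, Lemma \ref{lem:prop} gives
\[
|\delta_n(I)|\lesssim\|\one_{I^+}\phi^n\|_X\sum_{N\ge2}NC_2^{N+1}a(I)^{*N}_n.
\]
By Lemma \ref{lem:loc}, $\sum_{I\in\cD_j}\|\one_{I^+}\phi^n\|_X^2\lesssim1$. For the other factor we use Minkowski's inequality, and then the Cauchy--Schwarz inequality with the weights $\prod_i\|V_{n_i}\|_X$, whose sum is $r^N$:
\begin{align*}
\sum_n\Big(\sum_{I\in\cD_j}\big(a(I)^{*N}_n\big)^2\Big)^{1/2}
&\le\sum_{n_1,\dots,n_N}\Big(\sum_{I\in\cD_j}\prod_{i=1}^N\mu_{n_i}(I)\Big)^{1/2}\\
&\le\Big(\sum_{I\in\cD_j}\mu(I)^N\Big)^{1/2}\le(Cr)^N2^{-j(N-1)/2}.
\end{align*}
Inserting these bounds in \eqref{eq:telescope}, we find
\[
\sum_n|\langle\cN(V),\phi^n\rangle|\lesssim\sum_{j\ge0}2^{-j/2}\sum_{N\ge2}NC_2^{N+1}(Cr)^N\lesssim r^2.
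\]
This proves \eqref{eq:source}.

\medskip
\noindent\textbf{Step 4.}
For finite $\Lambda$, the pairings with $\phi^n$ are holomorphic along complex lines in the ball of radius $r_0$, by Lemma \ref{lem:prop}. They are bounded uniformly in $\Lambda$ by Lemma \ref{lem:young}. By Vitali's theorem, $\sum_n\langle\cS(V),\phi^n\rangle$ and $\sum_n\langle\cN(V),\phi^n\rangle$ are holomorphic along complex lines as well. The Lipschitz bound follows from \eqref{eq:source} and Cauchy's estimate, used on the ball of radius $r_0$ for $\cS$ and on the ball of radius $2r$ for $\cN$.
\end{proof}

\section{Final estimates}\label{sec:final}

We now prove Theorem \ref{thm:main}.

\medskip
\noindent\underline{Existence and damping.}
Consider the map
\[
\Phi(V)=\cG\big(\cS(V)+\cN(V)\big)
\]
on real potentials $V\in X^\#$ that vanish for $t<0$. It preserves this class, since $\Qin$ is self-adjoint. By Propositions \ref{prop:inv} and \ref{prop:source}, it is a contraction of a ball of radius $C\varepsilon$ when $\varepsilon_0$ is small. Its fixed point $V$ solves \eqref{eq:volterra}.

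Define $Q$ by \eqref{eq:profile}. By Lemmas \ref{lem:K} and \ref{lem:young}, its density exists and satisfies $\widehat\rho=-K\star\widehat V+\widehat S=\widehat V/\hw$. Estimate \eqref{eq:damping} follows from $\|V\|_E\le\|V\|_{X^\#}\lesssim\varepsilon$.

\medskip
\noindent\underline{Stability and scattering.}
By \eqref{eq:module} and \eqref{eq:incr}, $\|\sQ(t)\|_{\cQ^\#}\lesssim\varepsilon$. Since
\[
\sQ(t)=R_{[s,t]}+W_{[s,t]}\sQ(s)W_{[s,t]}^{-1},
\]
we also have $\|\sQ(t)-\sQ(s)\|_{\cQ^\#}\lesssim\mu([s,t])^{1/2}$. The measure $\mu$ is finite and non-atomic, so $\sQ$ is continuous and has a limit $Q^\infty$.

Conjugation by $\e^{-itH_0}$ is a strongly continuous group of isometries of $\cQ^\#$. Hence $Q$ is a solution in the sense of Definition \ref{def:sol}, and the stability bound and \eqref{eq:scatt} hold. Finally, $Q^\infty$ is compact and $\e^{itH_0}\to0$ weakly, so $Q(t)\to0$ strongly.

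\medskip
\noindent\underline{Uniqueness.}
Let $V'$ be the potential of another solution on $[0,T)$. Let $T_*$ be maximal such that $V=V'$ on $[0,T_*)$, and suppose that $T_*<T$. For $T'>T_*$, set $Z=\one_{[0,T']}V$ and $Z'=\one_{[0,T']}V'$. By Lemma \ref{lem:loc} and \eqref{eq:local}, both have norm at most $C\varepsilon+o(1)$ in $X^\#$ as $T'\to T_*$.

By causality and the uniqueness in Proposition \ref{prop:inv}, both are fixed points of $\one_{[0,T']}\Phi$. The cutoff is bounded on $X^\#$ uniformly in $T'$. This map is therefore a contraction on a ball containing $Z$ and $Z'$, if $\varepsilon_0$ and $T'-T_*$ are small. Thus $Z=Z'$, which contradicts the choice of $T_*$. \qed

\section{Two variants of the main equation \texorpdfstring{\eqref{eq:main}}{}}\label{sec:variants}

\subsection{The equation without a sea}

\begin{proof}[Proof of Proposition \ref{prop:nosea}]
The mass $\|\psi(t)\|_{L^2}^2$ is conserved, so the limit is $|\psi_+\rangle\langle\psi_+|$ with $\psi_+\ne0$. The differences have rank at most two, so the convergence holds in $\gS^1$. Hence $\rho(t)-|\e^{-itH_0}\psi_+|^2\to0$ in $L^1$.

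If $\widehat\varphi\in C_c^\infty(\R^2\setminus\{0\})$, stationary phase gives $|\e^{-itH_0}\varphi(x)|\lesssim_\varphi t^{-1/2}(1+||x|-t|)^{-2}$ for $t\ge1$. Approximating $\psi_+$ by such a function, we find $\ell$ such that the annulus $||x|-t|\le\ell$ carries at least half of the mass of $\rho(t)$ for all large $t$.

Take a Schwartz function $\eta\ge0$ with $\eta\ge1$ on the unit ball and $\widehat\eta$ supported in the unit ball. The integral of $\eta*\rho(t)$ over $||x|-t|\le\ell+1$ is bounded below, and this set has area $O(t)$. By the Cauchy--Schwarz inequality,
\[
\int\hw|\widehat\rho(t)|^2\dd k\gtrsim\|\eta*\rho(t)\|_{L^2}^2\ge c/t.\qedhere
\]
\end{proof}

\subsection{The Coulomb tail}
The next result applies, for instance, to any positive multiple of $(1+|x|^2)^{-1/2}$.

\begin{Thm}\label{thm:coulomb}
Assume \eqref{eq:w} with $\alpha=1$. There is $\varepsilon_0>0$ such that, if $T\ge2$ and $\Qin$ is self-adjoint with $\varepsilon=\|\Qin\|_{\cQ^\#}\le\varepsilon_0(\log T)^{-2}$, then \eqref{eq:main} has a solution on $[0,T)$ satisfying
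\[
\sup_{t<T}\|Q(t)\|_{\cQ^\#}\lesssim\varepsilon\log T,\qquad\int_0^T\!\!\int\hw|\widehat\rho|^2\dd k\dd t\lesssim\varepsilon^2\log T.
\]
\end{Thm}

\begin{proof}
Let $L=(\log T)^{1/2}$, and restrict all potentials, test functions and sources to $[0,T]$. Only \eqref{eq:CS} needs to be replaced. In Proposition \ref{prop:prod}, split each factor at $\kappa=1/T$. On $\kappa\ge1/T$, the integral \eqref{eq:CS} is $O(L^2)$. For a factor supported in $\kappa<1/T$, use instead
\[
\|A[V]\|\lesssim\int_0^T\!\!\int_{\kappa<1/T}|\widehat V|\dd k\dd t\le\Big(T\int_{\kappa<1/T}\hw\dd k\Big)^{1/2}\|V\|_E\lesssim\|V\|_Y.
\]
This is again an $L^1$ bound followed by the Cauchy--Schwarz inequality. Step 1 of that proof therefore applies, with the variables $(t,\kappa)$ in the corresponding positions. Proposition \ref{prop:prod} and Lemma \ref{lem:prop} thus hold with $C_1,C_2\lesssim L$.

On a ball of radius $r_0=c/L$, the proof of Proposition \ref{prop:source} now gives $\|\cS(V)\|_{X'^\#}\lesssim L\varepsilon$ and $\|\cN(V)\|_{X'^\#}\lesssim L^3\|V\|_{X^\#}^2$. The Lipschitz constant on a ball of radius $r\le r_0/2$ is $\lesssim L^2\varepsilon+L^3r$. If $L^4\varepsilon$ is small, $\one_{[0,T]}\Phi$ is a contraction of a ball of radius $r=CL\varepsilon$. We conclude as in Section \ref{sec:final}, with $\|Q(t)\|_{\cQ^\#}\lesssim\varepsilon+Lr$.
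\end{proof}

\appendix

\section{An integral lemma}

The changes of variables below are standard in bilinear estimates for waves \cite{FK}. Let $c_{\epsilon\epsilon'}(p,q)$ be the norm of $P_\epsilon(p)P_{\epsilon'}(q)$. This matrix has rank at most one, so
\[
c_{\epsilon\epsilon'}^2=\operatorname{tr}\big(P_\epsilon(p)P_{\epsilon'}(q)\big)=\frac12\Big(1+\epsilon\epsilon'\frac{p\cdot q}{|p||q|}\Big).
\]

\begin{Lem}
For nonnegative measurable $f$ and $g$, and $q,k\ne0$,
\begin{align}
\int f\big(\epsilon|p|-\epsilon'|q|,|p-q|\big)\,c_{\epsilon\epsilon'}(p,q)\Big(\frac{|q|}{|p|}\Big)^{1/2}\dd p&\le2\int f\dd\nu,\label{eq:int1}\\
\int g\big(|q+k|+|q|\big)\,c_{+-}(q+k,q)^2\dd q&=\frac{\pi\kappa^2}4\int_\kappa^\infty\frac{g(\omega)\dd\omega}{\sqrt{\omega^2-\kappa^2}}.\label{eq:int2}
\end{align}
\end{Lem}

\begin{proof}
Set $\kappa=|p-q|$, $\omega=\epsilon|p|-\epsilon'|q|$ and $\omega'=\epsilon|p|+\epsilon'|q|$. Expanding the squares gives
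\[
c_{\epsilon\epsilon'}^2=\frac{|\omega'^2-\kappa^2|}{4|p||q|},\qquad2|p\wedge q|=|\omega^2-\kappa^2|^{1/2}|\omega'^2-\kappa^2|^{1/2}.
\]
For fixed $q$, the map $p\mapsto(\omega,\kappa)$ is at most two-to-one, with Jacobian $|p\wedge q|/(|p|\kappa)$. On each sheet, $c_{\epsilon\epsilon'}(|q|/|p|)^{1/2}\dd p=\mathrm d\nu$. This proves \eqref{eq:int1}.

For fixed $k=p-q$ and $(\epsilon,\epsilon')=(+,-)$, the map $q\mapsto(\omega,\omega')$ covers $(\kappa,\infty)\times(-\kappa,\kappa)$ twice, with Jacobian $2|p\wedge q|/(|p||q|)$. On each sheet,
\[
c_{+-}^2\dd q=\frac{\sqrt{\kappa^2-\omega'^2}}{4\sqrt{\omega^2-\kappa^2}}\dd\omega\dd\omega'.
\]
Integrating in $\omega'$ gives \eqref{eq:int2}.
\end{proof}

\section{Proof of Lemma \texorpdfstring{\ref{lem:loc}}{3.4}}\label{app:loc}

We first show that, for finitely many disjoint bounded intervals $I_j$,
\begin{equation}\label{eq:RdF}
\sum_j\|\one_{I_j}V\|_X^2\lesssim\|V\|_X^2.
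\end{equation}
This is a weighted inequality of Rubio de Francia type \cite{RdF}, and we give a direct proof. By \eqref{eq:Omega} and modulation in time, it suffices to prove it in $L^2(\R)$, where it is clear, and in $\dot H^{-1/4}(\R)$. By duality, the latter amounts to
\[
\Big[\sum_j\one_{I_j}g_j\Big]^2\lesssim\sum_j[g_j]^2,\qquad[g]^2=\iint\frac{|g(t)-g(s)|^2}{|t-s|^{3/2}}\dd t\dd s=c\|g\|_{\dot H^{1/4}}^2,
\]
for Schwartz functions $g_j$. The pairs $(t,s)$ lying in a common $I_j$ contribute at most $\sum_j[g_j]^2$. The other pairs contribute at most
\[
4\sum_j\int_{I_j}|g_j(t)|^2\int_{s\notin I_j}\frac{\mathrm ds}{|t-s|^{3/2}}\dd t\le16\sum_j\int_{I_j}\frac{|g_j(t)|^2}{\operatorname{dist}(t,\partial I_j)^{1/2}}\dd t.
\]
We bound this by the fractional Hardy inequality $\int|g|^2|t-t_0|^{-1/2}\dd t\lesssim[g]^2$ (see \cite{He}), applied at both endpoints of $I_j$. This proves \eqref{eq:RdF}.

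Now let $h(t)$ be the supremum of $\sum_j\|\one_{I_j}V\|_X^2$ over finite families of disjoint intervals in $[0,t]$. Then $h\lesssim\|V\|_X^2$ and $h(s)+\|\one_{[s,t]}V\|_X^2\le h(t)$. Given a family in $[0,t]$, cut the interval containing $s$, if there is one, at $s$. Using \eqref{eq:local} and \eqref{eq:RdF}, we obtain
\[
h(t)-h(s)\lesssim\|V\|_X\|\one_{[s,t]}V\|_E,\qquad0\le t-s\le1.
\]
Thus $h$ is continuous and nondecreasing, and $\mu_V=\mathrm dh$ has the required properties. \qed

\end{document}
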